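# A short proof of the Im–Larsen theorem on positive rank twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im and Larsen proved that for every $n$, some elliptic curve over $\mathbb Q$ has an $n$-dimensional space of quadratic twists that all have positive rank. We give a short direct proof, with one curve serving for all $n$. It uses classical facts about $X_0(49)$, the Weil pairing, and Dirichlet's theorem on primes in progressions. It needs no class field theory, no Shimura reciprocity, and no previous theorem on ranks.

## 1. Introduction

For an elliptic curve $E:y^2=g(x)$ over $\mathbb Q$ and $v\in\mathbb Q^\times/(\mathbb Q^\times)^2$, let $E_v$ be the quadratic twist $vy^2=g(x)$.

**Theorem 1** (Im–Larsen [IL]). *For every $n$ there are an elliptic curve over $\mathbb Q$ and an $n$-dimensional subspace $V$ of $\mathbb Q^\times/(\mathbb Q^\times)^2$ such that the twist of the curve by every $v\in V$ has positive rank.*

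We prove the following explicit form. Let $\mathcal P=\{5,17,41,89,\dots\}$ be the set of primes $p\equiv5\pmod{12}$ that are not squares modulo $7$.

**Theorem 2.** *Let $E$ be the curve $y^2=x^3+21x^2+112x$. If $d\ge1$ is a product of distinct primes of $\mathcal P$, possibly the empty product, then $E_{-3d}$ has positive rank over $\mathbb Q$.*

The set $\mathcal P$ contains all primes $p\equiv5\pmod{84}$, so it is infinite by Dirichlet's theorem. Theorem 1 follows by taking the curve $E_{-3}$ and letting $V$ be spanned by any $n$ primes of $\mathcal P$.

### Previous proofs

Im and Larsen start from Vatsal's theorem [Va] that a positive proportion of the twists of $X_0(19)$ have rank one. That theorem rests on the theory of Heegner points and on Davenport–Heilbronn estimates for class groups. They then prove that every set of integers of positive lower density contains multiplicative parallelepipeds.

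Later work gives explicit families of twists from which Theorem 1 also follows.

- Building on work of Tian [Ti], Coates, Li, Tian and Zhai [CLTZ, §2] extend the Heegner–Birch argument [He, Bi] to twists with many prime factors. One of their examples is $X_0(49)$. They use ring class fields, genus theory, the reciprocity law and norm relations for Heegner points, and a cohomological analysis of divisibility by powers of $2$. This is the simplest earlier route that I know. Shu and Zhai [SZ] extend the method.
- Kriz and Li [KL] treat many curves without rational $2$-torsion. They use congruences between $2$-adic logarithms of Heegner points, together with the theorems of Gross–Zagier and Kolyvagin.

A proof of Goldfeld's density conjecture, a much deeper statement, was announced in 2026 [OA]. See [CL, §3] for a recent survey of ranks over multiquadratic fields.

### What is new

The contribution is the proof. The existence of one curve that works for all $n$ already follows from [CLTZ].

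The points we construct are sums of Heegner points. The parity argument showing that they have infinite order is due to Heegner and Birch, and its combination with supersingular primes comes from [CLTZ]. There are three simplifications.

1. **The Weil pairing replaces class field theory.** It splits the subgroups of order $p$ of the curve $y^2=x^3+1$ into two halves that are conjugate over $\mathbb Q(\sqrt p)$. This one computation gives both the field of definition of our point and the odd count needed for the parity argument.
2. **One automorphism replaces the theory of complex multiplication.** We describe a point of $X_0(49)$ by two subgroups of order $7$, and take these to be the eigenlines of an automorphism of order $3$. The action of complex conjugation is then immediate. This uses the field $\mathbb Q(\sqrt{-3})$, which is excluded in [CLTZ, §2].
3. **No divisibility analysis is needed.** All the Hecke operators we use vanish, so our partial sums agree up to sign and lie in a biquadratic field from the start.

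## 2. Classical facts about $X_0(49)$

Fix $\overline{\mathbb Q}\subset\mathbb C$ and put $G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. For $m\in\mathbb Q^\times$ and $\sigma\in G$, put $\chi_m(\sigma)=\sigma(\sqrt m)/\sqrt m$.

**The equation.** With the cusp $\infty$ as origin $O$, the modular curve $X_0(49)$ is isomorphic over $\mathbb Q$ to
$$E:\ y^2=x^3+21x^2+112x .$$
The cusp $0$ is the point $T=(0,0)$, which has order $2$. See [Li]; these coordinates are recorded in [CLTZ, §§1, 3].

**The moduli interpretation.** The noncuspidal points of $X_0(49)$ classify cyclic isogenies of degree $49$, compatibly with the action of $G$. Such an isogeny factors as
$$A/C\longrightarrow A\longrightarrow A/C',$$
where $C\neq C'$ are subgroups of order $7$ of an elliptic curve $A$, and the first arrow is dual to the quotient map. We write $[A,C,C']$ for the corresponding point of $E$. If $B\subset A$ is a finite subgroup of order prime to $7$, we keep the names $C,C'$ for their images in $A/B$.

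**The Fricke involution.** This involution takes an isogeny to its dual, so it exchanges $C$ and $C'$. It has the fixed point $\tau=i/7$, so it is not a translation of $E$. It sends $O$ to $T$, and is therefore $P\mapsto T-P$. Thus
$$[A,C',C]=T-[A,C,C']. \tag{1}$$

**The Hecke relation.** If the prime $p$ is not a square modulo $7$, then for every triple $(A,C,C')$,
$$\sum_{B\subset A,\ |B|=p}[A/B,C,C']=O. \tag{2}$$

We recall why. The space $S_2(\Gamma_0(49))$ is spanned by one eigenform $f=\sum a_nq^n$ with $a_1=1$. Its twist $\sum\left(\frac n7\right)a_nq^n$ lies in the same space [Sh, Prop. 3.64], so it equals $f$. Hence $a_p=0$. The complex uniformization of $E$ is given by $F(\tau)=\sum a_nq^n/n$ modulo periods. In this coordinate the sum in (2) is
$$F(p\tau)+\sum_{j=0}^{p-1}F\Big(\frac{\tau+j}p\Big)=a_pF(\tau)=0 .$$

## 3. Proof of Theorem 2

Let $\omega=e^{2\pi i/3}$ and $K=\mathbb Q(\omega)=\mathbb Q(\sqrt{-3})$, and let $G_K\subset G$ be the subgroup fixing $K$. From now on,
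$$A:\ y^2=x^3+1,\qquad \rho(x,y)=(\omega x,y).$$
For every prime $\ell$, the automorphism $\rho$ acts on $A[\ell]$ with characteristic polynomial $X^2+X+1$. We have $\rho\sigma=\sigma\rho$ for $\sigma\in G_K$, and $\rho\sigma=\sigma\rho^{-1}$ for the other $\sigma\in G$.

On $A[7]$, the eigenvalues of $\rho$ are $2$ and $4=2^{-1}$. Let $C,C'$ be the two eigenlines. Then $G_K$ preserves each of them, and complex conjugation exchanges them.

### Step 1. A sign for subgroups of order $p$

Let $p\in\mathcal P$. Let $\zeta=e^{2\pi i/p}$, and let $e$ be the Weil pairing on $A[p]$. It is bilinear, alternating, nondegenerate and $G$-equivariant [Si, III.8].

Let $B=\langle t\rangle\subset A$ have order $p$. Since $p\equiv2\pmod3$, the map $\rho$ has no eigenvector in $A[p]$. So $t,\rho t$ is a basis, and
$$e(t,\rho t)=\zeta^k\quad\text{for some }k\in\mathbb F_p^\times.$$
Define $s(B)=\left(\frac kp\right)$. Changing the generator $t$ multiplies $k$ by a square, so $s(B)$ is well defined. We claim that
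$$s(\sigma B)=\chi_p(\sigma)\,s(B)\qquad\text{for all }\sigma\in G. \tag{3}$$

Write $\sigma\zeta=\zeta^a$. Since $\rho^{-1}=-1-\rho$, we have $e(t,\rho^{-1}t)=\zeta^{-k}$. Therefore
$$e(\sigma t,\rho\sigma t)=\sigma\big(e(t,\rho^{\pm1}t)\big)=\zeta^{\pm ak}.$$
As $p\equiv1\pmod4$, the number $-1$ is a square modulo $p$, and the quadratic subfield of $\mathbb Q(\zeta)$ is $\mathbb Q(\sqrt p)$. So $\left(\frac{\pm a}p\right)=\chi_p(\sigma)$, which proves (3).

By (3), any $\sigma$ with $\chi_p(\sigma)=-1$ exchanges the subgroups of sign $+1$ with those of sign $-1$. Each sign therefore occurs exactly $(p+1)/2$ times, and this number is **odd**.

### Step 2. The point

Write $d=p_1\cdots p_r$ with $r\geq0$. For a tuple $\mathbf B=(B_1,\dots,B_r)$ of subgroups of $A$ with $|B_i|=p_i$, put
$$P(\mathbf B)=[A/(B_1+\dots+B_r),\,C,\,C']\in E(\overline{\mathbb Q}).$$
For $\varepsilon\in\{\pm1\}^r$, put
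$$Z(\varepsilon)=\sum_{\mathbf B:\ s(B_i)=\varepsilon_i\text{ for all }i}P(\mathbf B),\qquad Z=Z(1,\dots,1).$$
By Step 1, each of these sums has an odd number of terms. When $d=1$, we simply have $Z=[A,C,C']$.

Fix $B_j$ for all $j\ne i$. Relation (2), applied to the curve $A/\sum_{j\ne i}B_j$, says that the sum of $P(\mathbf B)$ over all $B_i$ is $O$. So changing one sign $\varepsilon_i$ negates $Z(\varepsilon)$, and hence
$$Z(\varepsilon)=\varepsilon_1\cdots\varepsilon_r\,Z .$$

If $\sigma\in G_K$, then $\sigma P(\mathbf B)=P(\sigma\mathbf B)$, because $A$ is defined over $\mathbb Q$ and $\sigma$ preserves $C$ and $C'$. By (3),
$$\sigma Z=Z\big(\chi_{p_1}(\sigma),\dots,\chi_{p_r}(\sigma)\big)=\chi_d(\sigma)\,Z\qquad(\sigma\in G_K). \tag{4}$$

Complex conjugation exchanges $C$ and $C'$, so (1) gives $\overline{P(\mathbf B)}=T-P(\overline{\mathbf B})$. It fixes each $\sqrt{p_i}$, so by (3) it permutes the tuples occurring in $Z$. Their number is odd and $2T=O$, so
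$$Z+\overline Z=T. \tag{5}$$

### Step 3. The point has infinite order

By (4), $Z\in E(L)$, where $L=\mathbb Q(\sqrt{-3},\sqrt d)$. Since $7\nmid d$, this field contains neither $\sqrt{-7}$ nor $\sqrt7$.

The points of order $2$ other than $T$ have $x=(-21\pm\sqrt{-7})/2$, so they are not in $E(L)$. If $2R=T$, then $R+T=-R$, so $x(R)=x(R+T)=112/x(R)$. This gives $x(R)=\pm4\sqrt7$, so $R\notin E(L)$. Thus $O$ and $T$ are the only points of $2$-power order in $E(L)$.

If $Z$ had finite order, we would therefore have $mZ\in\{O,T\}$ for some odd $m$. Multiplying (5) by $m$ would give
$$T=mZ+\overline{mZ}=2mZ=O,$$
a contradiction. So $Z$ has infinite order.

Finally, we have
$$\sigma(2Z)=\chi_{-3d}(\sigma)\,2Z$$
for $\sigma\in G_K$ by (4), and for complex conjugation by (5). It therefore holds for all $\sigma\in G$. So $2Z=(x,y\sqrt{-3d})$ with $x,y\in\mathbb Q$, and $(x,y)$ is a rational point of infinite order on $E_{-3d}$.

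This proves Theorem 2, and with it Theorem 1. $\qquad\blacksquare$

## 4. Two remarks

Neither remark is used in the proof above.

**Examples.** For $d=1$, $5$ and $85$, one can check by hand that the following points $(x,y)\in E(L)$ satisfy relations (4) and (5).

| $d$ | $x$ | $y$ |
|---|---|---|
| $1$ | $-10+2\sqrt{-3}$ | $x$ |
| $5$ | $-8+4\sqrt{-3}$ | $x\sqrt5$ |
| $85$ | $(-472+124\sqrt{-3})/49$ | $x\sqrt{85}/7$ |

**A shortcut in the original argument.** For a reader willing to quote Vatsal's theorem, the combinatorial part of [IL] can also be reduced to a few lines. We keep their inclusion–exclusion step, but multiply the set by primes instead of dividing it. This removes the need for a sieve.

For $S\subset\mathbb N$, let
$$\delta(S)=\limsup_{x\to\infty}\frac1{\log x}\sum_{m\in S,\ m\le x}\frac1m .$$
This is positive if $S$ has positive lower density. With $p,q$ ranging over any finite set of primes, the inequality $k\le1+\binom k2$ gives
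$$\sum_p1_{pS}\le1+\sum_{p<q}1_{pS\cap qS}.$$
Sum this over $m\le x$ with weight $1/m$. The sum for $pS$ is $1/p$ times the sum for $S$, up to $O(1)$, so
$$\delta(S)\sum_p\frac1p\le1+\sum_{p<q}\delta(pS\cap qS).$$
The sum of the reciprocals of the primes diverges. So if $\delta(S)>0$, there are arbitrarily large primes $p<q$ with $\delta(pS\cap qS)>0$.

Starting from $S_0=S$, we can thus choose $2n$ distinct primes $p_i,q_i$ so that each set $S_i=p_iS_{i-1}\cap q_iS_{i-1}$ has $\delta(S_i)>0$. Take $m\in S_n$ and put $c=m/(p_1\cdots p_n)$. Then
$$c\prod_{i\in I}\frac{p_i}{q_i}\in S\qquad\text{for every }I\subset\{1,\dots,n\}.$$
The ratios $p_i/q_i$ are independent modulo squares, so this is the parallelepiped required in [IL].
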